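\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\ttT}{\mathtt{T}}
\newcommand{\ttK}{\mathtt{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Real transmission eigenvalues]{Existence of real transmission eigenvalues for media with sign-changing contrast}
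\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25; 35P20; 47A53}
\keywords{Transmission eigenvalues; Sign-changing; $\ttT$-coercivity; Spectral flow; Heat trace}

\begin{abstract}
We consider the interior transmission problem in dimension $d\ge2$ for media whose contrast has a fixed sign only at the boundary. Infinitely many real eigenvalues were known to exist if the medium is smooth and its optical volume differs from that of the background. We remove the volume condition for smooth isotropic and anisotropic media and find at least $c\lambda^{(d-1)/2}$ real eigenvalues below $\lambda$. In the isotropic case we also obtain infinitely many real eigenvalues on arbitrary bounded open sets for large classes of rough indices, including all piecewise smooth ones in three dimensions. The proofs combine weak $\ttT$-coercivity and spectral flow with heat trace estimates.
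\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the positive eigenvalues $\lambda=k^2$ of the interior transmission problem
\begin{equation}\label{eq:ITP}
\begin{aligned}
 \diver(A\nabla u)+\lambda n u&=0, & \Delta v+\lambda v&=0 &&\text{in } D,\\
 u&=v, & A\nabla u\cdot\nu&=\partial_\nu v &&\text{on }\partial D,
\end{aligned}
\end{equation}
where $D\subset\R^d$ is bounded, $d\ge 2$, and the coefficients $A,n$ are real and uniformly positive. The problem is not self-adjoint, so the existence of real eigenvalues is a basic question; see \cite{CCH,CV} for surveys. For isotropic media ($A=I$) it was answered by Colton and Monk \cite{CM} in the radial case, by P\"aiv\"arinta and Sylvester \cite{PS} for large contrasts, and by Cakoni, Gintides and Haddar \cite{CGH} whenever the contrast $n-1$ has a fixed sign in all of $D$. Anisotropic results under global sign conditions can be found in \cite{CGH,CK}. Discreteness of the spectrum, by comparison, only needs a sign condition near $\partial D$ \cite{BCH,Syl,Kir}. This raises the question whether the boundary condition alone forces real eigenvalues to exist.

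The best answer that we know of is due to Lakshtanov and Vainberg \cite{LV1,LV2,LV3}. For smooth media they obtain infinitely many positive eigenvalues provided that
\begin{equation}\label{eq:gamma}
 \gamma:=\int_D\Big(\frac{n^{d/2}}{\sqrt{\det A}}-1\Big)\di x\neq0 .
\end{equation}
We call a medium \emph{balanced} if $\gamma=0$. For instance, a planar isotropic medium is balanced precisely if its contrast has mean zero. For balanced media the leading term in their lower bound vanishes. Our contributions are as follows.
\begin{enumerate}[(i)]
\item For smooth media, isotropic or not, hypothesis \eqref{eq:gamma} is superfluous. There are always at least $c\lambda^{(d-1)/2}$ positive eigenvalues below $\lambda$ once $\lambda$ is large.
\item For isotropic media there are infinitely many positive eigenvalues on every bounded open set if $n$ is H\"older continuous with exponent larger than $\frac12$, or if $d=3$ and $n$ has bounded variation.
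\item No regularity of $n$ is needed if $d\geq3$ and $n>1$ near $\partial D$, or if $d=2$ and $n<1$ near $\partial D$.
\end{enumerate}
We do not settle the case of an arbitrary balanced index $n\in\rmL^\infty(D)$ with the opposite sign at the boundary; see Section~\ref{sec:open}.

\medskip

Our starting point is the work of Mandel, Moitier and Verf\"urth \cite{MMV} on Helmholtz equations with a sign-changing diffusion coefficient. They use weak $\ttT$-coercivity to turn a strongly indefinite form into a family of self-adjoint Fredholm operators, and they detect bifurcation through the spectral flow \cite{FPR} of this family. Problem \eqref{eq:ITP} is strongly indefinite in the same way, because the two media enter with opposite signs. The operator $\ttT$ for the anisotropic problem goes back to \cite{BCH}. In \cite{MMV} the spectral parameter multiplies a positive weight, so all crossings have the same direction. Here both directions occur, and we have to show that they cannot cancel.

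As to (i), we bound the spectral flow by the difference of the counting functions of the two media under a common boundary condition. For smooth data and the Dirichlet condition this inequality is due to Lakshtanov and Vainberg, who build on an argument of Friedlander \cite{Fri}. For balanced isotropic media the boundary term of the heat trace turns out to have the sign needed to exploit it. Since we average in $\lambda$, no hypothesis on periodic billiard orbits enters. For anisotropic media this boundary term may vanish too, and we then use a Robin condition that depends on the frequency scale.

As to (ii) and (iii), heat trace expansions are unavailable, and the irregularities of $n$ may outweigh the boundary. We replace the expansion by the path integral formula that Lieb \cite{Lieb} used to count bound states. Jensen's inequality then gives the sign of the contribution of the irregularities. This sign is different for $d=2$ and $d\ge3$, which explains the alternative in (iii).

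\subsection{Physical motivation}
If an incident wave $v$ of frequency $k$ is not scattered by the inhomogeneity, then $v$ and the total field $u$ solve \eqref{eq:ITP}. Real transmission eigenvalues can be read off from far field data and are used to estimate material parameters \cite{CCH}. Contrasts that change sign inside $D$ describe, for example, a coated body whose core is optically thinner than the background while its coating is denser.

\subsection{Notation}
All function spaces are real. We write $q[x]=q(x,x)$ for a symmetric bilinear form $q$, and we call $q$ compact if it is represented by a compact operator. We set $D_\delta:=\{x\in D:\dist(x,\partial D)>\delta\}$ and $c_d:=(2\pi)^{-d}|B_1(0)|$. The positive constants $c,C$ may change from line to line.

\subsection{Outline}
Section~\ref{sec:main} states the results. Section~\ref{sec:lin} contains the $\ttT$-coercive formulation and the spectral flow estimates. Smooth media are treated in Section~\ref{sec:smooth} and rough media in Section~\ref{sec:rough}. Section~\ref{sec:open} lists open problems.

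\section{Main results}\label{sec:main}

Let $d\ge2$. We work under one of the following two hypotheses.

\begin{assumption}\label{hyp:iso}
$D\subset\R^d$ is nonempty, bounded and open, $A=I$, and $n,n^{-1}\in\rmL^\infty(D)$ with $n>0$. For some $\alpha,\delta_0>0$ one of the following holds:
\[
 (+)\quad n\ge1+\alpha\ \text{ a.e. in } D\setminus D_{\delta_0},\qquad\qquad
 (-)\quad n\le1-\alpha\ \text{ a.e. in } D\setminus D_{\delta_0}.
\]
\end{assumption}

\begin{assumption}\label{hyp:aniso}
$D\subset\R^d$ is a bounded domain with $C^\infty$ boundary. The function $n>0$ and the symmetric positive definite matrix field $A$ are $C^\infty$ on $\overline D$. The matrix $A-I$ is positive definite on all of $\partial D$ or negative definite on all of $\partial D$.
\end{assumption}

As usual, solutions of \eqref{eq:ITP} are pairs $u,v\in\rmL^2(D)$ with $u-v\in\rmH^2_0(D)$ under Assumption~\ref{hyp:iso}, and weak solutions $u,v\in\rmH^1(D)$ under Assumption~\ref{hyp:aniso}. Let $N(\lambda)$ be the number of eigenvalues in $(0,\lambda]$, counted with geometric multiplicity.

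\begin{thm}\label{thm:smooth}
Suppose that Assumption~\ref{hyp:aniso} holds, or that Assumption~\ref{hyp:iso} holds with $\partial D\in C^\infty$ and $n\in C^\infty(\overline D)$. Then \eqref{eq:ITP} has an unbounded set of positive eigenvalues, and there is $c>0$ such that
\[
 N(\lambda)\ge c\,\lambda^{(d-1)/2}\qquad\text{for all large }\lambda .
\]
\end{thm}

For rough indices we measure regularity by
\[
 M(\xi):=\int_{D\cap(D-\xi)}|n(x+\xi)-n(x)|^2\di x,\qquad \xi\in\R^d .
\]

\begin{thm}\label{thm:rough}
Suppose that Assumption~\ref{hyp:iso} and one of the following conditions hold:
\begin{enumerate}[(a)]
\item $M(\xi)=o(|\xi|)$ as $\xi\to0$;
\item $d=3$ and $M(\xi)=O(|\xi|)$ as $\xi\to0$;
\item $d\ge3$ and $(+)$ holds, or $d=2$ and $(-)$ holds;
\item $\gamma\ne0$.
\end{enumerate}
Then \eqref{eq:ITP} has an unbounded set of positive eigenvalues, and
\[
 \limsup_{\lambda\to\infty}\lambda^{-(d-1)/2}N(\lambda)>0 .
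\]
\end{thm}

\begin{rem}
Condition (a) holds if $n$ is H\"older continuous with exponent larger than $\frac12$, or if $n$ is the restriction of a function in $\rmH^{1/2}(\R^d)$. Condition (b) holds if $n$ is the restriction of a bounded function in $\mathrm{BV}(\R^3)$. This covers piecewise Lipschitz indices with Lipschitz interfaces in a Lipschitz domain. Under (d) we recover the stronger bound of Lakshtanov and Vainberg, see Proposition~\ref{prop:unbalanced}. The main point of both theorems is the balanced case.
\end{rem}

\section{Linear theory}\label{sec:lin}

We denote the media $(I,1)$ and $(A,n)$ by $(A_1,n_1)$ and $(A_2,n_2)$, in such an order that a.e.\ on $D\setminus D_{\delta_0}$
\[
 n_2-n_1\ge\alpha\quad\text{(Assumption~\ref{hyp:iso})},\qquad
 A_1-A_2\ge\alpha I\quad\text{(Assumption~\ref{hyp:aniso})},
\]
with suitable $\alpha,\delta_0>0$. The corresponding fields are called $u_1,u_2$. We put $m:=n_2-n_1$ and
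\[
 a_j^k[u]:=\int_D A_j\nabla u\cdot\nabla u-k^2n_ju^2,\qquad
 \mathcal V_j(U):=\int_U\frac{n_j^{d/2}}{\sqrt{\det A_j}} .
\]
Thus $|\gamma|=|\mathcal V_1(D)-\mathcal V_2(D)|$. For $U\subset D$ open, let $N_j(\lambda;U)$ count the Dirichlet eigenvalues $\le\lambda$ of $-n_j^{-1}\diver(A_j\nabla\,\cdot\,)$ on $U$, and let $N_j(\lambda):=N_j(\lambda;D)$. Weyl's law
\begin{equation}\label{eq:Weyl}
 \lambda^{-d/2}N_j(\lambda;U)\to c_d\mathcal V_j(U)\qquad(\lambda\to\infty)
\end{equation}
is valid for bounded open sets and bounded, uniformly positive, measurable coefficients \cite{BS}. Under Assumption~\ref{hyp:aniso} and for $0\le b\in C(\partial D)$, we write $N_j^b$ for the counting function of the Robin form $a_j^0[u]+\int_{\partial D}bu^2$ on $\rmH^1(D)\subset\rmL^2(D,n_j\di x)$.

\subsection{Weak $\ttT$-coercivity}
We define quadratic forms $G_k$, $k\ge0$, on a product space $V\times\rmH^1_0(D)$. Under Assumption~\ref{hyp:aniso} we take $V:=\rmH^1(D)$ and
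\[
 G_k[z,y]:=a_1^k[u_1]-a_2^k[u_2],\qquad u_1:=z,\quad u_2:=z+y .
\]
Under Assumption~\ref{hyp:iso} let $\mathcal H\subset\rmL^2(D)$ be the closed subspace of harmonic functions and $V:=\mathcal H\times\rmH^1_0(D)$. For $z=(h,y_1)$ we set
\[
 G_k[z,y]:=\int_D mh^2+a_1^k[y_1]-a_2^k[y]+2k\int_D h\,(n_2y-n_1y_1),
\]
and we associate with $(z,y)$ the fields $u_1:=h+ky_1$ and $u_2:=h+ky$.

\begin{prop}\label{prop:T}
Under either assumption the following statements hold.
\begin{enumerate}[(i)]
\item For $k>0$ the map $(z,y)\mapsto(u_1,u_2)$ is a bijection from $\ker G_k$ onto the solution space of \eqref{eq:ITP} with $\lambda=k^2$.
\item $G_k-G_0$ is a polynomial in $k$ with compact coefficients, and $G_k[0,y]=-a_2^k[y]$.
\item There are a bounded operator $S:V\to\rmH^1_0(D)$ and a compact form $\ttK$ on $V$ such that $G_0[z,Sz]\ge c\|z\|^2-\ttK[z]$ for all $z\in V$.
\end{enumerate}
\end{prop}

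\begin{proof}
Part (ii) follows from Rellich's theorem. Under Assumption~\ref{hyp:aniso}, part (i) is the weak formulation of \eqref{eq:ITP}. For (iii) take a smooth $\chi:\overline D\to[0,1]$ that equals $1$ near $\partial D$ and $0$ on $D_{\delta_0}$, and put $Sz:=(\chi-1)z$. Then $G_0[z,Sz]$ equals $\int_D(A_1-\chi^2A_2)\nabla z\cdot\nabla z$ up to a compact form, and $A_1-\chi^2A_2\ge cI$.

Now let Assumption~\ref{hyp:iso} hold. Part (iii) holds with $S=0$, because
\[
 \int_Dmh^2\ge\alpha\|h\|_{\rmL^2(D)}^2-C\|h\|^2_{\rmL^2(D_{\delta_0})}
\]
and the restriction $\mathcal H\to\rmL^2(D_{\delta_0})$ is compact. Varying $y_1$, $y$ and $h$, we see that $(z,y)\in\ker G_k$ if and only if
\begin{equation}\label{eq:kernel}
 \Delta u_j+k^2n_ju_j=0\quad(j=1,2),\qquad n_2u_2-n_1u_1\perp\mathcal H .
\end{equation}
The space $\Delta\rmH^2_0(D)$ is closed in $\rmL^2(D)$ and equals $\mathcal H^\perp$. Hence \eqref{eq:kernel} gives $\Delta(u_2-u_1)=\Delta w$ for some $w\in\rmH^2_0(D)$. Since $u_2-u_1\in\rmH^1_0(D)$, we get $u_2-u_1=w$, so $(u_1,u_2)$ solves \eqref{eq:ITP}. Conversely, a solution of \eqref{eq:ITP} satisfies \eqref{eq:kernel}. Each $u_j$ splits uniquely into a function in $\mathcal H$ and one in $\rmH^1_0(D)$, and the two harmonic parts agree because $u_2-u_1\in\rmH^1_0(D)$. This proves (i).
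\end{proof}

For the involution $\ttT(z,y):=(z,2Sz-y)$ and $x=(z,y)$ we have
\[
 G_0(x,\ttT x)=G_0[z,Sz]+a_2^0[y-Sz].
\]
So every $G_k$ is weakly $\ttT$-coercive and defines a self-adjoint Fredholm operator. In particular, all multiplicities are finite. By the analytic Fredholm theorem, the kernel is nontrivial either for all $k$ or for a discrete set of $k$. In both cases the set of positive eigenvalues is unbounded as soon as $N(\lambda)\to\infty$. It therefore suffices to prove the estimates for $N$ in Theorems~\ref{thm:smooth} and~\ref{thm:rough}.

\subsection{Spectral flow}
We compute the spectral flow by a saddle point reduction. Fix $K>0$. Let $F\subset\rmH^1_0(D)$ be spanned by the Dirichlet eigenfunctions of the second medium with eigenvalues $\le K^2$, so that $\dim F=N_2(K^2)$. Let $P$ be the $a_2^0$-orthogonal projection onto $F$ and let $F^\perp$ be its kernel. For $0\le k\le K$ the form $a_2^k$ is coercive on $F^\perp$. Thus
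\[
 g_k[z,f]:=\max_{y\in F^\perp}G_k[z,f+y]
\]
is a bounded quadratic form on $V\times F$ that depends continuously on $k$, and $\ker g_k\cong\ker G_k$. Let $i_-(k)$ and $i_0(k)$ be the maximal dimensions of subspaces on which $g_k$ is negative definite and nonpositive, respectively. By Proposition~\ref{prop:T}(iii), the form $z\mapsto G_0[z,Sz]$ is positive definite on a subspace $V_+\subset V$ of finite codimension $\iota$. Note that $\iota$ does not depend on $K$.

\begin{lem}\label{lem:flow}
We have $N(K^2)\ge i_0(K)-\dim F-\iota$ and $N(K^2)\ge\dim F-i_-(K)$.
\end{lem}

\begin{proof}
We have $g_k[z,f]\ge G_k[z,Sz+f-PSz]$, and the right-hand side differs from $G_0[z,Sz]$ by a compact form. So $g_k$ is coercive up to a compact form. Its min-max values $\mu_1(k)\le\mu_2(k)\le\dots$ are continuous in $k$, and the nonpositive ones are precisely its finitely many nonpositive eigenvalues. If $i_0(0)<l\le i_0(K)$ or $i_-(K)<l\le i_-(0)$, then $\mu_l$ has a zero in $(0,K]$. Proposition~\ref{prop:T}(i) therefore yields
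\[
 N(K^2)\ge\max\{i_0(K)-i_0(0),\ i_-(0)-i_-(K)\}.
\]
Since $g_0[0,f]=-a_2^0[f]$, we have $i_-(0)\ge\dim F$. Moreover, $g_0[z,PSz]\ge G_0[z,Sz]>0$ for $z\in V_+\setminus\{0\}$. These pairs form a subspace of codimension $\iota+\dim F$, so $i_0(0)\le\iota+\dim F$.
\end{proof}

\begin{prop}\label{prop:comparison}
Under either assumption, $N(\lambda)\ge N_1(\lambda)-N_2(\lambda)-\iota$ for all $\lambda>0$. Under Assumption~\ref{hyp:aniso} we also have $N(\lambda)\ge N_1^b(\lambda)-N_2^b(\lambda)-\iota$ for all $\lambda>0$ and all $0\le b\in C(\partial D)$.
\end{prop}

\begin{proof}
Let $\lambda=K^2$, and let $E_1$ be spanned by the Dirichlet eigenfunctions of the first medium with eigenvalues $\le\lambda$. For $e\in E_1$ take $(z,f)=((0,e),0)$ under Assumption~\ref{hyp:iso} and $(z,f)=(e,-Pe)$ under Assumption~\ref{hyp:aniso}. In both cases $g_K[z,f]=a_1^K[e]\le0$. Hence $i_0(K)\ge N_1(\lambda)$, and Lemma~\ref{lem:flow} gives the first claim.

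For the second claim let $E_1^b,E_2^b$ be the corresponding Robin spaces. The maximizer $y$ in the definition of $g_K[z,f]$ is linear in $(z,f)$, and so is $u_2=z+f+y$. The pairs $(z,f)\in E_1^b\times F$ for which $u_2\perp E_2^b$ in $\rmL^2(D,n_2\di x)$ thus form a space of dimension at least $N_1^b(\lambda)+\dim F-N_2^b(\lambda)$. Since $z$ and $u_2$ have the same trace, on this space
\[
 g_K[z,f]=\Big(a_1^K[z]+\int_{\partial D}bz^2\Big)-\Big(a_2^K[u_2]+\int_{\partial D}bu_2^2\Big)\le0 .
\]
We conclude again by Lemma~\ref{lem:flow}.
\end{proof}

The next result disposes of unbalanced media. For smooth data it is contained in \cite{LV3} and the works cited there.

\begin{prop}\label{prop:unbalanced}
Under either assumption, $\liminf_{\lambda\to\infty}\lambda^{-d/2}N(\lambda)\ge c_d|\gamma|$.
\end{prop}

\begin{proof}
If $\mathcal V_1(D)\ge\mathcal V_2(D)$, use Proposition~\ref{prop:comparison} and \eqref{eq:Weyl}. Otherwise we estimate $i_-(K)$ from above by IMS localization. Fix a small $\delta<\delta_0$ and $\vartheta\in C_c^\infty(D;[0,\frac\pi2])$ with $\vartheta=\frac\pi2$ on $D_\delta$. Put $\chi:=\cos\vartheta$, $\psi:=\sin\vartheta$ and $W:=\|A_1\nabla\vartheta\cdot\nabla\vartheta\|_\infty$. Let $E\subset\rmH^1_0(D_\delta)$ be spanned by the Dirichlet eigenfunctions of the second medium on $D_\delta$ with eigenvalues $\le K^2$. For $z\in V$ and $e\in E$ there is a unique $y=y(z,e)\in\rmH^1_0(D)$ such that $u_2=\chi u_1+e$, because $u_1\in \rmH^1_{\mathrm{loc}}(D)$ and $\chi-1$ has compact support.

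Let $q:=G_K[z,y]$ under Assumption~\ref{hyp:aniso} and $q:=K^2G_K[z,y]$ under Assumption~\ref{hyp:iso}. In both cases
\begin{equation}\label{eq:q}
 q=\int_D\big(A_1\nabla u_1\cdot\nabla u_1-A_2\nabla u_2\cdot\nabla u_2\big)-K^2\int_D\big(n_1u_1^2-n_2u_2^2\big).
\end{equation}
In the isotropic case the first integrand has compact support. There, with $w:=u_2-u_1=K(y-y_1)$, the right-hand side equals $K^2\int_Dmu_1^2-2a_2^K(u_1,w)-a_2^K[w]$, and \eqref{eq:q} follows by expanding and using $\int_D\nabla h\cdot\nabla w=0$. Now insert the pointwise identity
\[
 A_1\nabla u\cdot\nabla u=A_1\nabla(\chi u)\cdot\nabla(\chi u)+A_1\nabla(\psi u)\cdot\nabla(\psi u)-(A_1\nabla\vartheta\cdot\nabla\vartheta)u^2 .
\]
As $\chi=0$ on $D_\delta$ and $a_2^K[e]\le0$, we obtain
\begin{equation}\label{eq:IMS}
 q\ge B[\chi u_1]+a_1^K[\psi u_1]-W\|\psi u_1\|_{\rmL^2}^2,
\end{equation}
where
\[
 B[w]:=\int_{D\setminus \overline{D_\delta}}(A_1-A_2)\nabla w\cdot\nabla w+(K^2m-W)w^2
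\]
and the gradient term is absent in the isotropic case.

The sum of the last two terms in \eqref{eq:IMS} is nonnegative once $z$ satisfies $N_1(K^2+C_\delta)$ linear conditions, where $C_\delta:=W\|n_1^{-1}\|_\infty$. Under Assumption~\ref{hyp:iso} we have $B\ge0$ for $K^2\ge W/\alpha$. Under Assumption~\ref{hyp:aniso} and for large $K$ we have $B[\chi u_1]\ge0$ after at most $C|D\setminus D_\delta|K^d$ further conditions, with $C$ independent of $\delta$. This follows from Weyl's law for the Neumann Laplacian on the smooth collar $D\setminus\overline{D_\delta}$. Let $V_0\subset V$ be the subspace defined by all these conditions.

Then $g_K[z,Py(z,e)]\ge G_K[z,y(z,e)]\ge0$ for $(z,e)\in V_0\times E$. The projection $P$ is injective on $E$, since $a_2^K\le0$ on $E$ and $a_2^K$ is coercive on $F^\perp$. So the pairs $(z,Py(z,e))$ form a subspace of codimension $\codim V_0+\dim F-\dim E$, and this number bounds $i_-(K)$. Lemma~\ref{lem:flow} gives, for large $K$,
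\[
 N(K^2)\ge N_2(K^2;D_\delta)-N_1(K^2+C_\delta)-C|D\setminus D_\delta|K^d .
\]
Divide by $K^d$, use \eqref{eq:Weyl}, and let $K\to\infty$ and then $\delta\to0$.
\end{proof}

From now on we may assume that $\mathcal V_1(D)=\mathcal V_2(D)$. We introduce the heat traces
\begin{equation}\label{eq:Z}
 Z_j(t):=\int_0^\infty e^{-s}N_j(s/t)\di s,\qquad Z_j^b(t):=\int_0^\infty e^{-s}N_j^b(s/t)\di s .
\end{equation}
These are the sums of $e^{-t\lambda}$ over the respective eigenvalues $\lambda$.

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

\subsection{Known asymptotic results}
For smooth data the Robin quantities make sense in the isotropic case as well. On $\partial D$ we define
\[
 \rho_j:=\frac{n_j^{(d-1)/2}(A_j\nu\cdot\nu)^{1/2}}{\sqrt{\det A_j}},\qquad
 w_j:=\frac{n_j^{d/2-1}}{\sqrt{\det A_j}} .
\]
So $\rho_j\di S$ is the boundary measure of the metric $n_jA_j^{-1}$. Let $p_j^b(t,x,y)$ be the Robin heat kernel with respect to the measure $n_j\di x$. We use the following classical facts.
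\begin{enumerate}[(H1)]
\item Both $N_j(\lambda)$ and $N_j^0(\lambda)$ equal $c_d\mathcal V_j(D)\lambda^{d/2}+O(\lambda^{(d-1)/2})$ as $\lambda\to\infty$ \cite[Theorem~1.2.1]{SV}.
\item As $t\to0$, both $Z_j(t)$ and $Z_j^0(t)$ have the form
\[
 (4\pi t)^{-d/2}\mathcal V_j(D)\mp\tfrac14(4\pi t)^{(1-d)/2}\int_{\partial D}\rho_j\di S+O(t^{1-d/2}),
\]
with the upper sign for the Dirichlet trace $Z_j$. Moreover, $(4\pi t)^{d/2}p_j^0(t,x,x)\to2w_j(x)$ uniformly for $x\in\partial D$ \cite{MS,Gre,BG}.
\item For $b\ge0$ and $t\le1$ we have $0\le p_j^b(t,x,y)\le p_j^0(t,x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}$ \cite{Ouh}.
\end{enumerate}

\begin{lem}\label{lem:Robin}
Uniformly for $t\le1$ and $0\le b\in C(\partial D)$,
\[
 Z_j^b(t)=Z_j^0(t)-t\int_{\partial D}b(x)\,p_j^0(t,x,x)\di S+O\big(\|b\|_\infty^2\,t^{(3-d)/2}\big).
\]
\end{lem}

\begin{proof}
Duhamel's formula reads
\[
 p_j^0(t,x,x)-p_j^b(t,x,x)=\int_0^t\int_{\partial D}p_j^0(t-s,x,y)\,b(y)\,p_j^b(s,y,x)\di S(y)\di s .
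\]
By (H3) the inner integral is at most $C\|b\|_\infty t^{-d/2}\min\{s,t-s\}^{-1/2}$. So the left-hand side is $O(\|b\|_\infty t^{(1-d)/2})$. Apply this to $\theta b$ and integrate the identity
\[
 \frac{\mathrm d}{\mathrm d\theta}Z_j^{\theta b}(t)=-t\int_{\partial D}b(x)\,p_j^{\theta b}(t,x,x)\di S
\]
over $0\le\theta\le1$.
\end{proof}

\subsection{The balanced case}
We claim that there is $c_0>0$ with the following property. For every small $t$ there is a boundary condition $*$ that is covered by Proposition~\ref{prop:comparison} and satisfies
\begin{equation}\label{eq:gain}
 Z_1^*(t)-Z_2^*(t)\ge c_0\,t^{(1-d)/2}.
\end{equation}

\medskip\noindent\textbf{Step 1: Different boundary areas.}
The volume terms in (H2) cancel. If $\int_{\partial D}\rho_2>\int_{\partial D}\rho_1$, then \eqref{eq:gain} holds for the Dirichlet condition. This is always the case under Assumption~\ref{hyp:iso}, where $\rho_j=n_j^{(d-1)/2}$. If $\int_{\partial D}\rho_2<\int_{\partial D}\rho_1$, then Assumption~\ref{hyp:aniso} is in force and \eqref{eq:gain} holds for $b=0$.

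\medskip\noindent\textbf{Step 2: Equal boundary areas.}
Now let Assumption~\ref{hyp:aniso} hold and $\int_{\partial D}\rho_1=\int_{\partial D}\rho_2$. Then $\rho_1(x_0)\le\rho_2(x_0)$ for some $x_0\in\partial D$. The definitions give
\[
 w_j^{\,d-1}=\rho_j^{\,d-2}\big((A_j\nu\cdot\nu)^{d-2}\det A_j\big)^{-1/2}.
\]
Since $A_1>A_2$ on $\partial D$, it follows that $w_1(x_0)<w_2(x_0)$. Choose $0\le\beta\in C(\partial D)$ with $\int_{\partial D}\beta(w_2-w_1)\di S=1$ and put $b:=\eta\,t^{-1/2}\beta$ with $\eta>0$. By (H2) and Lemma~\ref{lem:Robin},
\[
 t^{(d-1)/2}\big(Z_1^b(t)-Z_2^b(t)\big)\ge2(4\pi)^{-d/2}\eta-C\eta^2+o(1)\qquad(t\to0),
\]
where $C$ does not depend on $\eta$. Fixing $\eta$ small, we obtain \eqref{eq:gain}.

\medskip\noindent\textbf{Step 3: Conclusion.}
Every Robin counting function lies between the Dirichlet and the Neumann one. So (H1) and $\mathcal V_1(D)=\mathcal V_2(D)$ imply $N_1^*(\lambda)-N_2^*(\lambda)\le C(1+\lambda)^{(d-1)/2}$, uniformly in the boundary condition. In \eqref{eq:Z} we use this bound for $s>R$ and Proposition~\ref{prop:comparison} for $s\le R$. Since $N$ is nondecreasing, \eqref{eq:gain} yields
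\[
 c_0\,t^{(1-d)/2}\le N(R/t)+\iota+Ct^{(1-d)/2}\int_R^\infty e^{-s}(1+s)^{(d-1)/2}\di s
\]
for small $t$. Fix $R$ so large that the last term is at most half of the left-hand side, and put $\lambda=R/t$. This proves Theorem~\ref{thm:smooth}.\qed

\section{Proof of Theorem~\ref{thm:rough}}\label{sec:rough}

Let Assumption~\ref{hyp:iso} hold with $\int_Dn_1^{d/2}=\int_Dn_2^{d/2}$. We fix Borel representatives with $0<n_-\le n_1,n_2\le n_+$ everywhere, where $n_\pm$ are constants. Recall that $(n_1,n_2)=(1,n)$ in case $(+)$ and $(n_1,n_2)=(n,1)$ in case $(-)$.

\subsection{Brownian loops}
Let $\omega$ be a Brownian bridge from $0$ to $0$ of duration $t$ for the generator $\Delta$. Its increments are centered Gaussian vectors whose coordinates are independent with variance at most $t/2$. We define a measure $\mathbb L_t$ on loops $\ell:[0,t]\to D$ by
\[
 \int f\di\mathbb L_t:=(4\pi t)^{-d/2}\int_D\mathbb E\big[f(x+\omega)\,\mathbf 1_{\{x+\omega\subset D\}}\big]\di x .
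\]
It is invariant under cyclic shifts of time. Put $r_t(x):=\mathbb P(x+\omega\not\subset D)$. Then $\ell(s)$ is distributed under $\mathbb L_t$ with density $(4\pi t)^{-d/2}(1-r_t)$ for each $s$. This density is the diagonal of the Dirichlet heat kernel. We refer to \cite{Sim} for these facts and for the Feynman--Kac formula. The following identity is a form of Lieb's formula \cite{Lieb}.

\begin{lem}\label{lem:Lieb}
Let $\tau_j(\ell):=\int_0^tn_j(\ell(s))\di s$. For every Borel function $\Phi\ge0$,
\[
 I_j(\Phi):=\int_0^\infty\Phi(s)Z_j(s)\frac{\mathrm ds}{s}=\int_0^\infty\int\Phi(\tau_j)\di\mathbb L_t\,\frac{\mathrm dt}{t}.
\]
\end{lem}

\begin{proof}
Fix an integer $p>d/2$ and let $H:=-\Delta+\mu n_j$ with Dirichlet conditions and $\mu>0$. If $\lambda_l$ are the Dirichlet eigenvalues of the $j$th medium, then $n_j^{1/2}H^{-1}n_j^{1/2}$ has the eigenvalues $(\lambda_l+\mu)^{-1}$. Hence
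\begin{align*}
 \sum_l(\lambda_l+\mu)^{-p}
 &=\int_{(0,\infty)^p}\Tr\big(n_je^{-t_1H}\cdots n_je^{-t_pH}\big)\di t_1\cdots\mathrm dt_p\\
 &=\int_0^\infty\int n_j(\ell(0))\frac{\tau_j^{p-1}}{(p-1)!}\,e^{-\mu\tau_j}\di\mathbb L_t\di t .
\end{align*}
The first integral converges in trace norm by H\"older's inequality for Schatten norms, and the second equality is the Feynman--Kac formula. By cyclic invariance we may replace $n_j(\ell(0))$ by $\tau_j/t$. This proves the claim for $\Phi(s)=s^pe^{-\mu s}$. Uniqueness of the Laplace transform gives the general case.
\end{proof}

\begin{lem}\label{lem:exit}
We have $r_t\le2d\,e^{-\delta_0^2/(dt)}$ on $D_{\delta_0}$. Moreover, there are $c>0$ and $t_0\in(0,1)$ such that $\int_{D\setminus D_{\delta_0}}r_t\ge c\sqrt t$ for $t\le t_0$.
\end{lem}

\begin{proof}
A coordinate of $\omega$ reaches the level $R>0$ with probability $e^{-R^2/t}$. This gives the first bound. For $\xi\ne0$ let $l$ be the least integer with $l|\xi|>\diam D$. Then $|D|=|D\setminus(D-l\xi)|\le l\,|D\setminus(D-\xi)|$. Therefore, for $t\le 1$,
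\[
 \int_Dr_t\ge\mathbb E\,\big|D\setminus(D-\omega(t/2))\big|\ge|D|\;\mathbb E\,\frac{|\omega(t/2)|}{\diam D+|\omega(t/2)|}\ge c\sqrt t .
\]
By the first bound, the contribution of $D_{\delta_0}$ is negligible for small $t$.
\end{proof}

We compare $I_j(\Phi)$ with the quantity obtained by freezing the index along each loop:
\begin{align*}
 \tilde I_j(\Phi)&:=\int_0^\infty\int\frac1t\int_0^t\Phi\big(tn_j(\ell(s))\big)\di s\di\mathbb L_t\,\frac{\mathrm dt}t\\
 &\phantom{:}=\int_0^\infty\int_D\Phi(tn_j(x))\,\frac{1-r_t(x)}{(4\pi t)^{d/2}}\di x\,\frac{\mathrm dt}t .
\end{align*}
Suppose that $\int_0^\infty\Phi(t)t^{-1-d/2}\di t<\infty$. The part of $\tilde I_j(\Phi)$ without $r_t$ is then a finite multiple of $\int_Dn_j^{d/2}$, which is the same for $j=1,2$. Hence
\begin{equation}\label{eq:frozen}
 \tilde I_1(\Phi)-\tilde I_2(\Phi)=\int_0^\infty\int_D\big(\Phi(tn_2)-\Phi(tn_1)\big)\frac{r_t}{(4\pi t)^{d/2}}\di x\,\frac{\mathrm dt}t .
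\end{equation}
If $\Phi$ is nondecreasing, the integrand is nonnegative on $D\setminus D_{\delta_0}$. This is how the boundary produces eigenvalues.

Fix a smooth convex function $\varphi$ with $\varphi=0$ on $[0,1]$ and $\varphi'=1$ on $[2,\infty)$. For $0<a<1$ we set
\[
 \Phi_a(s):=a\varphi(s/a),\qquad J_j(a):=\tilde I_j(\Phi_a)-I_j(\Phi_a).
\]
Both integrals are finite, because $\Phi_a$ vanishes near $0$ and the Dirichlet heat traces decay exponentially.

\begin{lem}\label{lem:Jensen}
We have $J_j(a)\ge0$, and $J_j(a)=0$ if $n_j$ is constant. As $a\to0$,
\[
 J_j(a)=\begin{cases}
 o(a^{1-d/2})&\text{in general},\\
 O(a^{(3-d)/2})&\text{if }M(\xi)=O(|\xi|),\\
 o(a^{(3-d)/2})&\text{if }M(\xi)=o(|\xi|).
 \end{cases}
\]
\end{lem}

\begin{proof}
The number $\tau_j$ is the mean of $s\mapsto tn_j(\ell(s))$ over $[0,t]$. So the first two claims follow from Jensen's inequality and Lemma~\ref{lem:Lieb}. Now let $n_j=n$. The function $\Phi_a$ is affine on $[tn_-,tn_+]$ unless $a/n_+\le t\le2a/n_-$, and only these $t$ contribute to $J_j(a)$. Since $\Phi_a''\le C/a$, Taylor's formula bounds the defect in Jensen's inequality by
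\[
 \frac Ca\int_0^t\int_0^t|n(\ell(s))-n(\ell(s'))|^2\di s\di s' .
\]
The $\mathbb L_t$-integral of $|n(\ell(s))-n(\ell(s'))|^2$ is at most $(4\pi t)^{-d/2}\,\mathbb E\,M(\omega(s)-\omega(s'))$. With a standard Gaussian vector $X$ we thus obtain
\[
 J_j(a)\le Ca^{1-d/2}\sup_{0\le\sigma\le a/n_-}\mathbb E\,M(\sqrt\sigma X).
\]
The function $M$ is bounded and tends to $0$ at the origin, so the supremum is $o(1)$. If $M(\xi)=O(|\xi|)$, it is $O(\sqrt a)$. If $M(\xi)=o(|\xi|)$, then $M(\xi)\le\eta|\xi|+C_\eta|\xi|^2$ for each $\eta>0$, and it is $o(\sqrt a)$.
\end{proof}

\subsection{The balanced case}
Suppose, for a contradiction, that $N(\lambda)=o(\lambda^{(d-1)/2})$. By Proposition~\ref{prop:comparison} and \eqref{eq:Z}, for every $\eta>0$ we then have
\begin{equation}\label{eq:upper}
 Z_1(s)-Z_2(s)\le\begin{cases}\eta\,s^{(1-d)/2}+C_\eta&\text{for }s\le1,\\ Ce^{-cs}&\text{for }s\ge1.\end{cases}
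\end{equation}

\medskip\noindent\textbf{Step 1: Dimension $d\ge3$.}
Put $L(a):=\int_a^1t^{(1-d)/2}\di t$. Then $L(a)=\log(1/a)$ for $d=3$, and $L(a)$ has the exact order $a^{(3-d)/2}$ for $d\ge4$. Since $0\le\Phi_a(s)\le s\,\mathbf 1_{\{s\ge a\}}$, estimate \eqref{eq:upper} gives
\begin{equation}\label{eq:upper3}
 \limsup_{a\to0}\frac{I_1(\Phi_a)-I_2(\Phi_a)}{L(a)}\le0 .
\end{equation}
On the other hand, \eqref{eq:frozen} applies to $\Phi_a$ because $d\ge3$. As $0\le\Phi_a'\le1$, the contribution of $D_{\delta_0}$ is bounded in modulus by
\[
 C\int_0^\infty t^{-d/2}\sup_{D_{\delta_0}}r_t\di t,
\]
which is finite by Lemma~\ref{lem:exit} and independent of $a$. On $D\setminus D_{\delta_0}$ the integrand is nonnegative, and $\Phi_a(tn_2)-\Phi_a(tn_1)=tm\ge\alpha t$ for $t\ge2a/n_-$. Lemma~\ref{lem:exit} therefore yields
\[
 \tilde I_1(\Phi_a)-\tilde I_2(\Phi_a)\ge c\int_{2a/n_-}^{t_0}t^{(1-d)/2}\di t-C\ge cL(a)
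\]
for small $a$. Since $J_2\ge0$, we arrive at
\[
 I_1(\Phi_a)-I_2(\Phi_a)\ge cL(a)-J_1(a).
\]
Under condition (c) we have $n_1=1$ and $J_1=0$. Under (a) or (b), Lemma~\ref{lem:Jensen} gives $J_1(a)=o(L(a))$. Each case contradicts \eqref{eq:upper3}.

\medskip\noindent\textbf{Step 2: Dimension $d=2$.}
For small $a$ and $0<\eps\le an_-/(4n_+)$ we use $\Phi:=\Phi_\eps-\Phi_a$. Its derivative takes values in $[0,1]$, equals $1$ on $[2\eps,a]$ and vanishes outside $[\eps,2a]$. In particular $0\le\Phi(s)\le\min\{s,2a\}$, and \eqref{eq:upper} gives
\begin{equation}\label{eq:upper2}
 I_1(\Phi)-I_2(\Phi)\le C\eta\sqrt a+C_\eta\,a\log(1/a),
\end{equation}
with $C$ independent of $\eta$ and both constants independent of $\eps$ and $a$.

Since $\Phi$ is bounded and vanishes near $0$, formula \eqref{eq:frozen} applies. Its integrand vanishes for $t\ge2a/n_-$. So the contribution of $D_{\delta_0}$ is $O(e^{-c/a})$ by Lemma~\ref{lem:exit}. On $D\setminus D_{\delta_0}$ the integrand is nonnegative, and $\Phi(tn_2)-\Phi(tn_1)\ge\alpha t$ for $a/(2n_+)\le t\le a/n_+$. Lemma~\ref{lem:exit} gives $\tilde I_1(\Phi)-\tilde I_2(\Phi)\ge c\sqrt a$ for small $a$, uniformly in $\eps$. From $I_j(\Phi)=\tilde I_j(\Phi)-J_j(\eps)+J_j(a)$ and $J_j\ge0$ we infer
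\[
 I_1(\Phi)-I_2(\Phi)\ge c\sqrt a-J_1(\eps)-J_2(a).
\]
By Lemma~\ref{lem:Jensen}, $J_1(\eps)\to0$ as $\eps\to0$. Together with \eqref{eq:upper2} this shows
\[
 c\sqrt a\le J_2(a)+C\eta\sqrt a+C_\eta\,a\log(1/a).
\]
Under condition (c) we have $n_2=1$ and $J_2=0$. Under (a) we have $J_2(a)=o(\sqrt a)$. Choosing $\eta$ small and letting $a\to0$, we reach a contradiction.

Case (d) was settled in Proposition~\ref{prop:unbalanced}, so Theorem~\ref{thm:rough} is proved.\qed

\section{Open problems}\label{sec:open}

\begin{enumerate}[(1)]
\item Theorem~\ref{thm:rough} leaves out the balanced indices that violate (a) and (b) and satisfy $(+)$ with $d=2$ or $(-)$ with $d\ge3$. The simplest examples are planar piecewise constant indices with mean $1$ that exceed $1$ near the boundary. In our estimates the interfaces then compete with the boundary. We do not know whether such a medium can have only finitely many real eigenvalues.
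\item Is the exponent $(d-1)/2$ in Theorem~\ref{thm:smooth} attained by some medium, or does $N(\lambda)$ always grow faster?
\item Both assumptions prescribe the same sign on all components of $\partial D$. What happens for balanced media if different components carry opposite signs, or if the contrast vanishes on $\partial D$?
\item Does the analogue of Theorem~\ref{thm:smooth} hold for Maxwell's equations?
\end{enumerate}

\end{document}
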